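\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{restated}[1]{\par\medskip\noindent{\bf Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pos}[1]{\textup{\textsc{(#1)}}}
\setlist[enumerate]{leftmargin=1.8cm}

\title{An Index of Voting Power that Satisfies\\ the Donation and Blocker Postulates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index of voting power assigns each voter a share of the total. Felsenthal and Machover's postulates for such an index are the iso-invariance, dummy, dominance, donation, bloc, blocker's share and added-blocker postulates. The Banzhaf index violates three of them, the Shapley-Shubik index violates the last, and Felsenthal's index avoids these failures at the price of giving no power to some voters who can decide the outcome. We prove that the postulates are nevertheless consistent, by constructing an index that satisfies all of them on all simple voting games. No normalized semivalue can do so. The new index also satisfies the bicameral postulate whenever one of the two chambers gives each member one vote. A second construction adds the unrestricted bicameral postulate, for any prescribed bound on the number of voters. Finally, we show that an index can satisfy four of Abizadeh and Vetta's five blocker postulates at once, and that no index satisfies the fifth.
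\end{abstract}

\section{Introduction}\label{sec:intro}

Two demands on an index of relative voting power have long pulled in opposite directions. The first is that a voter should not gain by giving votes away, or lose by receiving them. The second is that granting a veto to an outsider should not change how the original voters compare with one another. Felsenthal and Machover (1995) showed that the Shapley-Shubik index meets the first demand and that the Banzhaf index does not. For the second demand the verdicts are reversed (Felsenthal, Machover and Zwicker 1998). Felsenthal and Machover (1998, ch.~7) gathered these and other requirements into a list of postulates, which Abizadeh and Vetta (2021, 2022) revised and extended in defence of their Recursive Measure. That measure is an absolute one, and it violates the blocker's share postulate. A basic question therefore remains. Can any index satisfy the whole list? If none can, then a violation is weak evidence against any particular index.

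The closest earlier result is due to Felsenthal (2016). His index, studied further by Freixas and Samaniego (2023), meets both demands by counting only the winning coalitions of least size. But it thereby abandons the most elementary postulate on the list, that only dummies are powerless. For example, it does not distinguish the weighted game $\{2;2,1,1\}$ from a dictatorship, although the two small voters can pass a motion over the objection of the large one. It is thus not a measure of voting power as Abizadeh and Vetta define the term.

This paper answers the question affirmatively. In Section~\ref{sec:SI} we construct the {\em Shortfall Index} (SI) and show that it satisfies the whole list. To our knowledge it is the first index to do so.
\begin{center}
\begin{tabular}{l|ccccc}
 & dummy & donation & bloc & blocker's share & added blocker\\ \hline
Banzhaf & yes & no & no & no & yes\\
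Shapley-Shubik & yes & yes & yes & yes & no\\
Felsenthal & no & yes & yes & yes & yes\\
Shortfall & yes & yes & yes & yes & yes
\end{tabular}
\end{center}
SI gives credit to voters who bring an outcome closer without being decisive for it. We show that some departure from the classic approach is unavoidable, since no fixed weighting of the occasions on which a voter is decisive will work. Section~\ref{sec:bic} treats the stronger bicameral postulate, and Section~\ref{sec:five} treats the five blocker postulates of Abizadeh and Vetta (2022).

\section{Measures, Indices and Postulates}\label{sec:model}

We first fix our terms and then list the postulates.

\subsection{Simple Voting Games}

A {\em simple voting game} (SVG) is a pair $\G=(N,\W)$, where $N$ is a set of $n$ players and $\W$ is a collection of {\em winning} subsets of $N$. We require that $N\in\W$, that $\emptyset\notin\W$, and that supersets of winning sets win. All games below are SVGs. In the weighted game $\{q;w_1,\dots,w_n\}$ a set wins if its weight is at least $q$. Throughout, we write
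\[
k=k(\G)=\min_{M\in\W}|M|,\qquad\qquad \W_s=\{M\in\W: |M|\le s\}.
\]
A winning set is {\em minimal} if no proper subset wins, and {\em smallest} if it has size $k$.

A set $S\subseteq N\setminus\{i\}$ is a {\em swing} for $i$ if $S\notin\W$ and $S\cup\{i\}\in\W$. A player with no swing, or equivalently in no minimal winning set, is a {\em dummy}. A player $b$ is a {\sc yes}-{\em blocker} if it lies in every winning set, and a {\sc no}-{\em blocker} if $\{b\}\in\W$.

If $\G_1$ and $\G_2$ have disjoint player sets $N_1$ and $N_2$, their {\em meet} $\G_1\wedge\G_2$ is the bicameral game in which $S$ wins when $S\cap N_1\in\W^1$ and $S\cap N_2\in\W^2$, where $\W^t$ denotes the winning sets of $\G_t$. The game $\G^Y$ with an {\em added {\sc yes}-blocker} is the meet of $\G$ with a one-player game. In the game $\G^N$ with an {\em added {\sc no}-blocker}, a set wins if it contains the new player or wins in $\G$. The {\em dual} $\G^*$ exchanges {\sc yes} and {\sc no}: $S\in\W^*$ if and only if $N\setminus S\notin\W$.

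\subsection{Measures and Indices}

Following Abizadeh and Vetta (2022), a {\em measure} of a priori voting power assigns a number $\psi_i(\G)\ge0$ to each player of each game, subject to {\em iso-invariance} and the {\em dummy postulates}. That is, the names of the players are irrelevant; $\psi_i=0$ if and only if $i$ is a dummy; and adding a dummy does not affect the other players. An {\em index} is a measure with $\sum_i\psi_i(\G)=1$ for every $\G$. Dividing a measure by its total gives an index, its {\em normalization}.

The Penrose-Banzhaf measure $PB_i$ is the fraction of subsets of $N\setminus\{i\}$ that are swings for $i$, and its normalization is the Banzhaf index. The Shapley-Shubik index $SS_i$ is the probability that the predecessors of $i$ in a uniformly random ordering form a swing for $i$. Felsenthal's index is $f_i/k$, where $f_i$ is the fraction of smallest winning sets that contain $i$. We keep its usual name even though it violates the dummy postulates.

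\subsection{The Postulates}

The first four postulates concern improvements in a player's position. We write $\hat\psi$ for power in a modified game $\hat\G$.
\begin{enumerate}
\item[\pos{dom}] {\em Dominance.} If $S\cup\{j\}\in\W$ implies $S\cup\{i\}\in\W$ for all $S\subseteq N\setminus\{i,j\}$, then $\psi_i\ge\psi_j$. The inequality is strict if the converse implication fails for some $S$.
\item[\pos{don}] {\em Donation.} Let $\G$ and $\hat\G$ have the same players. If every set in $\hat\W\setminus\W$ contains $i$ but not $j$, and every set in $\W\setminus\hat\W$ contains $j$ but not $i$, then $\hat\psi_i\ge\psi_i$ and $\hat\psi_j\le\psi_j$.
\item[\pos{mpb}] {\em Minimum-power bloc.} If $\hat\G$ results from merging a set $I$ into one player who casts all of its votes, then $\hat\psi_I\ge\max_{i\in I}\psi_i$.
\item[\pos{qua}] {\em Quarrel.} For $S\subseteq N\setminus\{i,j\}$, let $S\cup\{i,j\}$ win in $\hat\G$ when at least one of $S\cup\{i\}$ and $S\cup\{j\}$ wins in $\G$, and let $S$ win in $\hat\G$ when both do. Leave all other sets unchanged. If $\hat\G$ is an SVG, then $\hat\psi_i\le\psi_i$ and $\hat\psi_j\le\psi_j$.
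\end{enumerate}
Here \pos{don} is the general form that Felsenthal and Machover call the transfer postulate; it covers every shift of weight from $j$ to $i$ in a weighted game. The quarrel postulate comes from Abizadeh and Vetta (2021). As in their work, the donation and bloc inequalities are weak. All of \pos{don}, \pos{mpb} and \pos{qua} follow from the coalitional monotonicity of Young (1985):
\begin{enumerate}
\item[\pos{mon}] Let $\G$ and $\hat\G$ have the same players. If $i$ belongs to every set in $\hat\W\setminus\W$ and to no set in $\W\setminus\hat\W$, then $\hat\psi_i\ge\psi_i$.
\end{enumerate}

The remaining postulates concern vetoes. They are the two halves of the {\em blocker's share} postulate (stated for an index), the {\em added-blocker} postulate, and the {\em bicameral} postulate.
\begin{enumerate}
\item[\pos{bsp-1}] If $b$ is a {\sc yes}-blocker and $S\in\W$, then $\psi_b\ge1/|S|$.
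\item[\pos{bsp-2}] If $b$ is a {\sc no}-blocker and $T\notin\W$, then $\psi_b\ge1/|N\setminus T|$.
\item[\pos{add-0}] For each $\G$ there is a $c>0$ with $\psi_i(\G^Y)=c\,\psi_i(\G)$ for all $i\in N$.
\item[\pos{bic}] For each $\G_1,\G_2$ there are $c_1,c_2>0$ with $\psi_i(\G_1\wedge\G_2)=c_t\,\psi_i(\G_t)$ for all $i\in N_t$, $t=1,2$.
\end{enumerate}
Clearly \pos{bic} implies \pos{add-0}.

\section{The Shortfall Index}\label{sec:SI}

\subsection{Why Reweighting Swings Does Not Work}

One might hope for a compromise between $PB$ and $SS$. Both are {\em semivalues} (Dubey, Neyman and Weber 1981), by which we mean measures of the form
\[
\psi_i(\G)=\sum_{S\text{ a swing for }i}\gamma(n,|S|)
\]
with fixed weights $\gamma(n,s)\ge0$. But no choice of weights succeeds. (The proofs of all theorems are in the appendix.)

\begin{theorem}\label{thm:semi}
No normalized semivalue satisfies both \pos{mpb} and \pos{add-0}.
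\end{theorem}

\subsection{Rewarding Progress}

Let $\F$ be a nonempty family of subsets of $N$. The {\em shortfall} of a set $S$ is the number of further players it needs in order to contain a member of $\F$:
\[
d_\F(S)=\min_{M\in\F}|M\setminus S|.
\]
Let the players declare their support one at a time, in uniformly random order, and let $S_i$ be the set of predecessors of $i$. Say that $i$ {\em advances} if its support reduces the shortfall, and let
\[
\phi_i(\F)=\mathbb{E}\big[d_\F(S_i)-d_\F(S_i\cup\{i\})\big]
\]
be the probability that it does. When $\F=\W$, exactly $k$ players advance in every ordering. The Shapley-Shubik index credits only the last of them.\footnote{Thus $\phi(\F)$ is the Shapley value of $d_\F(\emptyset)-d_\F$. Grading a contribution by the number of further changes needed is an established idea; see Chockler and Halpern (2004) and, for voting games, Dall'Aglio, Fragnelli and Moretti (2016). Livshits and Kimelfeld (2022) study the Shapley value of a minimum repair cost in databases.}

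Crediting all $k$ equally gives the index $\phi_i(\W)/k$. An added {\sc yes}-blocker always advances and never changes who else does, so this index satisfies \pos{add-0}. However, it violates \pos{don}.

To see why, let $\G_n$ be the $n$-player game whose minimal winning sets are $\{y,z\}$ and all pairs that contain $x$. Player $y$ advances if it comes first among the players other than $x$, or if it comes after $z$ and before $x$. These events are disjoint and $k=2$, so its share is
\begin{equation}\label{eq:example}
\frac12\left(\frac1{n-1}+\frac16\right).
\end{equation}
Now make $\{x\}$ winning. This is a donation from $y$ to $x$, and the result is $\{2;2,1,1\}$ with dummies. There $k=1$ and the share of $y$ is $\frac16$. For large $n$, the donor's share has nearly doubled.

Mixing this index with Felsenthal's, in any fixed proportion that keeps non-dummies positive, does not help. In $\G_n$ Felsenthal's index gives $y$ only $\frac1n$, which is too little to offset the gain. When $k$ falls, a donor must instead lose a definite {\em proportion} of its credit.

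\subsection{The Definition}

We arrange this by letting the admissible size of a winning coalition depend on $k$. Toss a fair coin until it shows heads, and let $\ell$ be the number of tails. Admit only the winning sets with at most $k+\ell$ members. Then order the players at random, and divide the credit equally among the $k$ who advance. The {\em Shortfall Index} of a player is its expected credit:
\begin{equation}\label{eq:SI}
SI_i(\G)=\frac1k\sum_{\ell=0}^\infty\frac{1}{2^{\ell+1}}\,\phi_i(\W_{k+\ell}).
\end{equation}
Smaller coalitions are favoured, as they are by Felsenthal's index, but every winning coalition has a chance of being admitted.

For example, take $\{2;2,1,1\}$. The credit is $(1,0,0)$ when $\ell=0$ and $(\frac23,\frac16,\frac16)$ otherwise, so $SI=(\frac56,\frac1{12},\frac1{12})$. In $\G_n$ the share of $y$ is still given by (\ref{eq:example}), which exceeds $\frac1{12}$, and the paradox disappears. If a {\sc yes}-blocker is added to $\{2;2,1,1\}$, it receives $\frac12$ and the other shares are halved.

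\subsection{Which Postulates Does the Shortfall Index Satisfy?}

Our main result is that it satisfies all of those on Felsenthal and Machover's list, and the quarrel postulate as well.

\begin{theorem}\label{thm:main}
SI is an index; in particular, it satisfies iso-invariance and the dummy postulates. On all SVGs it satisfies \pos{mon}, \pos{dom}, \pos{don}, \pos{mpb}, \pos{qua}, \pos{bsp-1}, \pos{bsp-2} and \pos{add-0}.
\end{theorem}

The proof works for any coin that shows tails with probability $\lambda\in(0,\frac12]$. The small players of $\{2;2,1,1\}$ then receive $\lambda/6$, so a continuum of distinct indices satisfies the postulates. Comparing $\lambda/6$ with (\ref{eq:example}) shows that every $\lambda>\frac12$ violates \pos{don}. Within this family, the fair coin discounts large coalitions as little as the postulates allow.

\section{The Bicameral Postulate}\label{sec:bic}

An added blocker is a second chamber with a single member. Felsenthal, Machover and Zwicker (1998) argued that an arbitrary second chamber should likewise preserve ratios of power. We now ask how much of this stronger requirement can be added to Theorem~\ref{thm:main}.

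\subsection{Uniform Chambers}

Call a game {\em uniform} if all of its minimal winning sets have the same size. Every chamber that gives each member one vote is uniform, whatever its quota, and so is any meet of such chambers.

\begin{theorem}\label{thm:uniform}
If at least one of $\G_1$ and $\G_2$ is uniform, then for $t=1,2$ and $i\in N_t$,
\[
SI_i(\G_1\wedge\G_2)=\frac{k(\G_t)}{k(\G_1)+k(\G_2)}\cdot SI_i(\G_t).
\]
\end{theorem}

So SI obeys \pos{bic} when, for instance, an arbitrary weighted council is joined with a parliament. The hypothesis cannot be dropped: the appendix shows that \pos{bic} fails for two copies of $\{2;2,1,1\}$.

\subsection{Which Indices Satisfy the Unrestricted Postulate?}

For arbitrary chambers we return to the mixtures considered earlier. For $0<\varepsilon\le1$ let
\[
MI^\varepsilon_i(\G)=\frac{(1-\varepsilon)f_i+\varepsilon\,\phi_i(\W)}{k}.
\]
The games $\G_n$ show that these violate \pos{don} when $n$ is large. That turns out to be possible only when $n$ is large.

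\begin{theorem}\label{thm:bic}
$MI^\varepsilon$ is an index that satisfies \pos{bic}, \pos{dom}, \pos{mpb}, \pos{bsp-1} and \pos{bsp-2} on all SVGs. If $\varepsilon\le2^{-n_0}$, it also satisfies \pos{mon}, \pos{don} and \pos{qua} on all SVGs with at most $n_0$ players.
\end{theorem}

Hence, for any bound on the electorate, every postulate of Section~\ref{sec:model} can be met at once. In particular, no finite collection of games can show these postulates to be incompatible.

\section{The Five Blocker Postulates}\label{sec:five}

Abizadeh and Vetta (2022) object that \pos{add-0} treats {\sc yes} and {\sc no} asymmetrically. They express a measure as a weighted sum of efficacy scores over all divisions of the players into {\sc yes}- and {\sc no}-voters. They then split it as $\psi_i=\psi_i^++\psi_i^-$, according to whether $i$ votes {\sc yes} or {\sc no}. With $\psi_d$ denoting the power of a dictator, their five postulates are the following.
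\begin{enumerate}
\item[\pos{sbk}] {\em Strong subadditivity.} $\hat\psi_I\le\sum_{i\in I}\psi_i$ if the bloc $I$ contains a {\sc yes}-blocker or a {\sc no}-blocker.
\item[\pos{wbk}] {\em Weak subadditivity.} The same holds if $I$ consists of {\sc yes}-blockers, or of {\sc no}-blockers.
\item[\pos{smp}] {\em Strong minimum power.} The bounds \pos{bsp-1} and \pos{bsp-2} hold for $\psi_b/\psi_d$.
\item[\pos{wmp}] {\em Weak minimum power.} They hold when $S$ consists of {\sc yes}-blockers, or $N\setminus T$ of {\sc no}-blockers, respectively.
\item[\pos{add}] {\em Added blocker.} Passing to $\G^Y$ preserves the ratios $\psi_i^+/\psi_j^+$, and passing to $\G^N$ preserves the ratios $\psi_i^-/\psi_j^-$.
\end{enumerate}

SI has a natural symmetric version, the {\em Balanced Shortfall Index}:
\[
BI_i=BI_i^++BI_i^-,\qquad BI^+_i(\G)=\tfrac12SI_i(\G),\qquad BI^-_i(\G)=\tfrac12SI_i(\G^*).
\]
This split has the required form. When $S$ is the set of {\sc yes}-voters, give $i\in S$ the efficacy score
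\[
\frac1k\sum_{\ell\ge0}2^{-\ell-1}\big(d_{\W_{k+\ell}}(S\setminus\{i\})-d_{\W_{k+\ell}}(S)\big)
\]
and the Shapley-Shubik division weight $(|S|-1)!\,(n-|S|)!/(2\cdot n!)$. Treat the {\sc no}-voters in the same way using $\G^*$. Unlike the scores of the Recursive Measure, these also credit progress towards an outcome that is not reached.

\subsection{Which Measures Satisfy the Five Postulates?}

For indices the answer is exact.

\begin{theorem}\label{thm:BI}
No index satisfies \pos{sbk}. The index BI satisfies the other four blocker postulates, together with \pos{mon}, \pos{dom}, \pos{don}, \pos{mpb} and \pos{qua}. Moreover, its inequality in \pos{mon} is strict whenever $\hat\W\ne\W$.
\end{theorem}

Thus the failure of $SS$ to satisfy \pos{sbk}, which Abizadeh and Vetta count against it, is shared by every index. For absolute measures they proved that the Recursive Measure satisfies all five postulates. We observe that partial efficacy is not needed for this. Let $A=|\W|/2^n$, and let
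\[
CM_i=\frac{PB_i}{2\min\{A,1-A\}}
\]
be the larger of Coleman's (1971) power to prevent action and power to initiate action. It rescales $PB$ by a factor that depends on the game, so $CM^+_i=CM^-_i=\frac12CM_i$.

\begin{theorem}\label{thm:CM}
The measure CM satisfies all five blocker postulates, together with \pos{mon}, \pos{dom}, \pos{don}, \pos{mpb}, \pos{qua} and \pos{bic}.
\end{theorem}

\section{Conclusion}

The standard postulates for an index of voting power are consistent. One need not choose between the donation and added-blocker postulates, and one need not reconcile them by treating decisive voters as dummies. The violations displayed by the classic indices are therefore avoidable, although not within the class of semivalues. At the same time, the postulates admit a continuum of indices, so the choice among them must rest on other grounds.

Two strengthenings remain open. First, we do not know whether a single index satisfies both \pos{don} and \pos{bic} on all SVGs: Theorem~\ref{thm:uniform} restricts one chamber, and Theorem~\ref{thm:bic} bounds the electorate. Second, SI gives a {\sc yes}-blocker exactly $1/k$, so a donation need not strictly benefit it. We do not know whether strict monotonicity is compatible with \pos{add-0}, as it is with \pos{add}.

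\section{Appendix of Proofs}

\subsection*{Two Lemmas}

The first lemma collects the properties of $\phi$.

\begin{lemma}\label{lem:phi}
Let $\F$ be a nonempty family of subsets of $N$.
\begin{enumerate}
\item[(a)] $0\le\phi_i(\F)\le1$ and $\sum_i\phi_i(\F)=\min_{M\in\F}|M|$. If $i$ lies in every member of $\F$, then $\phi_i(\F)=1$.
\item[(b)] For every $S\not\ni i$, adding a set $T$ to $\F$ weakly raises $d_\F(S)-d_\F(S\cup\{i\})$ if $i\in T$, and weakly lowers it if $i\notin T$. Hence the same is true of $\phi_i(\F)$.
\item[(c)] $\phi(\F)$ depends only on the inclusion-minimal members of $\F$. A player in none of them receives $0$, and can be deleted without affecting the others.
\item[(d)] Let $\F'$ be a nonempty family on a set $N'$ disjoint from $N$, and let $\F''=\{M\cup M':M\in\F,\ M'\in\F'\}$. Then $\phi_i(\F'')=\phi_i(\F)$ for all $i\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
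Fix $S\not\ni i$. With the convention $\min\emptyset=\infty$, put
\[
a=\min\{|M\setminus S|:M\in\F,\ i\notin M\},\qquad
b=\min\{|M\setminus(S\cup\{i\})|:M\in\F,\ i\in M\}.
\]
Then $d_\F(S)=\min\{a,b+1\}$ and $d_\F(S\cup\{i\})=\min\{a,b\}$. So their difference is $1$ if $b<a$, and $0$ otherwise.

If $i$ lies in every member of $\F$, then $a=\infty$ and the difference is always $1$. Along any ordering the differences sum to $d_\F(\emptyset)-d_\F(N)=\min_{M\in\F}|M|$. This proves (a). Adding a set that contains $i$ leaves $a$ unchanged and can only lower $b$. Adding a set that omits $i$ leaves $b$ unchanged and can only lower $a$. This proves (b).

The minimum defining $d_\F$ is always attained at an inclusion-minimal member. Also $d_{\F''}(S)=d_\F(S\cap N)+d_{\F'}(S\cap N')$. Parts (c) and (d) follow, because a uniformly random ordering of a set induces a uniformly random ordering of each subset.
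\end{proof}

The second lemma reduces the monotonicity postulates to changes of a single coalition. A {\em step} is a pair of SVGs $\G,\hat\G$ on $N$ with $\hat\W=\W\cup\{T\}$ and $T\notin\W$. Say that $\psi$ {\em respects steps on} $N$ if, for every such pair,
\[
\hat\psi_i\ge\psi_i\ \text{ for } i\in T\qquad\text{and}\qquad \hat\psi_i<\psi_i\ \text{ for } i\notin T.
\]

\begin{lemma}\label{lem:steps}
Let $\psi$ be a measure, and consider games on a fixed set $N$.
\begin{enumerate}
\item[(a)] If $\psi$ satisfies \pos{mon}, it satisfies \pos{don}, \pos{qua} and \pos{mpb}.
\item[(b)] If $\psi$ respects steps, it satisfies \pos{dom} and \pos{mon}. The inequality in \pos{mon} is then strict whenever $\W\setminus\hat\W\neq\emptyset$.
\item[(c)] In any step, $T\cup\{j\}\in\W$ for all $j\notin T$. Either $|T|\ge k$ and $k(\hat\G)=k$, or else $|T|=k-1\ge1$ and $T$ is the unique smallest winning set of $\hat\G$.
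\item[(d)] The function $\G\mapsto\phi(\W)$ respects steps.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a donation, apply \pos{mon} to $i$, and then to $j$ with the two games exchanged. A quarrel removes only winning sets that contain both $i$ and $j$, and adds only sets that contain neither. So \pos{mon} applies to each of them with the games exchanged.

For a bloc $I$, take any $i\in I$ and define a game on $N$ as follows. A set $S\ni i$ wins if $S\cup I\in\W$, and a set $S\not\ni i$ wins if $S\setminus I\in\W$. By \pos{mon}, player $i$ has power at least $\psi_i$ in this game. The other members of $I$ are dummies in it, and deleting them gives the bloc game.

(b) Let $\W$, $\hat\W$ and $i$ be as in \pos{mon}. Starting from $\W$, add the sets of $\hat\W\setminus\W$ one at a time, largest first. Every intermediate family is an SVG, and every added set contains $i$. Similarly, we can pass from $\hat\W$ to $\W\cup\hat\W$ by steps whose sets omit $i$. Hence
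\[
\psi_i(N,\W)\ \le\ \psi_i(N,\W\cup\hat\W)\ \le\ \psi_i(N,\hat\W),
\]
and the second inequality is strict if $\W\setminus\hat\W\ne\emptyset$.

For \pos{dom}, let $\G'$ be $\G$ with the names $i$ and $j$ exchanged. Every set in $\W\setminus\W'$ contains $i$, and no set in $\W'\setminus\W$ does. So $\psi_i(\G)\ge\psi_i(\G')=\psi_j(\G)$. If the dominance is strict then $\W'\setminus\W\neq\emptyset$, and the inequality is strict.

(c) The first claim holds because $\hat\W$ is closed under supersets. Since $T\ne N$, it gives $k\le|T|+1$. The rest follows, as $T\neq\emptyset$.

(d) The weak inequalities are Lemma~\ref{lem:phi}(b). Let $i\notin T$. With positive probability $S_i=T$, and then $i$ advances for $\W$, by (c), but not for $\hat\W$. So the inequality for $i$ is strict.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:SI}}

\begin{restated}{thm:semi}
No normalized semivalue satisfies both \pos{mpb} and \pos{add-0}.
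\end{restated}
\begin{proof}
We first recall the integral representation of Dubey, Neyman and Weber (1981). Adding a dummy to the $n$-player game $\{s+1;1,\dots,1\}$ shows that
\[
\gamma(n,s)=\gamma(n+1,s)+\gamma(n+1,s+1)\qquad(0\le s<n).
\]
By Hausdorff's moment theorem (Feller 1971, \S VII.3), every nonnegative solution of this recurrence has the form $\gamma(n,s)=\int p^s(1-p)^{n-1-s}\,d\nu(p)$ for a finite measure $\nu$ on $[0,1]$. So $\psi_i$ is the $\nu$-integral of the probability that $i$ is decisive when the others vote {\sc yes} independently with probability $p$. The players of $\{2;1,1,1\}$ have positive power, so $\nu$ gives positive mass to $(0,1)$.

Assume \pos{add-0}, and put $m_r=\int p^r\,d\nu$. In $\{3;2,1,1\}$ the first two players are decisive with probabilities $2p-p^2$ and $p-p^2$. An added {\sc yes}-blocker multiplies both by $p$. Therefore
\[
\frac{2m_1-m_2}{m_1-m_2}=\frac{2m_2-m_3}{m_2-m_3},
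\]
which simplifies to $m_2^2=m_1m_3$. Thus the probability measure $p\,d\nu(p)/m_1$ has variance zero. So $\nu$ consists of an atom at some $p\in(0,1)$, whose mass we may scale to $1$, and possibly an atom at $0$. The latter contributes nothing in games where no player wins alone, as will be the case below.

Let $H$ be a committee of $r$ players that approves when at least $q$ of them vote {\sc yes}, where $q-1$ is a mode of the binomial distribution with parameters $r-1$ and $p$. Let $h$ be the probability that $H$ approves. Let $D$ be the sum of its members' probabilities of being decisive within $H$. By Chebyshev's inequality, $D\ge\frac34\,r/(2\sqrt r+1)$, which tends to infinity with $r$. Put $E=p(1-p)D$ and $B=p+(1-p)h\le1$.

Take three more players $b,x,j$. Let a set win if it contains $b$ and either contains $x$, or contains $j$ and carries $H$. Then $\psi_b=p(B+1-p)$, each of $\psi_x$ and $\psi_j$ is at most $p$, and the committee's powers sum to $pE$. So the ratio of all other power to that of $b$ is at most $(E+2)/(B+1-p)$.

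Now merge $b$ and $j$. The bloc has power $B$ and the committee's powers sum to $E$, so the corresponding ratio is at least $E/B$. This exceeds the earlier bound as soon as $(1-p)E>2$. For large $r$, the bloc therefore has a smaller share than $b$ had alone, contrary to \pos{mpb}.
\end{proof}

\begin{restated}{thm:main}
SI is an index that satisfies \pos{mon}, \pos{dom}, \pos{don}, \pos{mpb}, \pos{qua}, \pos{bsp-1}, \pos{bsp-2} and \pos{add-0} on all SVGs.
\end{restated}
\begin{proof}
{\em SI is an index.} Iso-invariance is clear. For every $\ell\ge0$ the smallest members of $\W_{k+\ell}$ have size $k$, so the shares sum to $1$ by Lemma~\ref{lem:phi}(a). The inclusion-minimal members of $\W_s$ are the minimal winning sets of size at most $s$. Hence, by Lemma~\ref{lem:phi}(c), dummies receive $0$ and do not affect the others. If $i$ has a swing $S$, then $S_i=S$ with positive probability, so $\phi_i(\W)>0$. Since $\W_{k+\ell}=\W$ for large $\ell$, we get $SI_i>0$.

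\medskip
{\em Monotonicity.} By Lemma~\ref{lem:steps}, the first five postulates follow once we show that SI respects steps. Take a step $\hat\W=\W\cup\{T\}$, let $k=k(\G)$, and put
\[
u_i=\sum_{\ell\ge0}2^{-\ell-1}\phi_i(\W_{k+\ell}),\qquad\qquad
v_i=\sum_{\ell\ge0}2^{-\ell-1}\phi_i(\hat\W_{k+\ell}).
\]
Thus $SI_i(\G)=u_i/k$, and $u_i\le1$. Each $\hat\W_s$ equals $\W_s$ or $\W_s\cup\{T\}$. So Lemma~\ref{lem:phi}(b), with Lemma~\ref{lem:steps}(d) applied to the terms with $k+\ell\ge n$, gives
\begin{equation}\label{eq:uv}
v_i\ge u_i\ \text{ for } i\in T\qquad\text{and}\qquad v_i<u_i\ \text{ for } i\notin T.
\end{equation}
By Lemma~\ref{lem:steps}(c) there are two cases.

(i) $|T|\ge k$. Then $SI_i(\hat\G)=v_i/k$, and (\ref{eq:uv}) is exactly what we need.

(ii) $|T|=k-1\ge1$. Then $k(\hat\G)=k-1$ and $\hat\W_{k-1}=\{T\}$. In formula (\ref{eq:SI}) for $\hat\G$, separate the term $\ell=0$ and shift the index of the others. This gives
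\[
SI_i(\hat\G)=\frac{1}{k-1}\left(\frac12\,\phi_i(\{T\})+\frac12\,v_i\right).
\]
If $i\in T$, then $\phi_i(\{T\})=1\ge u_i$ and $v_i\ge u_i$. Hence
\[
SI_i(\hat\G)\ \ge\ \frac{u_i}{k-1}\ \ge\ \frac{u_i}{k}\ =\ SI_i(\G).
\]
If $i\notin T$, then $\phi_i(\{T\})=0$. Since $k\ge2$ we have $2(k-1)\ge k$, and hence
\[
SI_i(\hat\G)\ =\ \frac{v_i}{2(k-1)}\ \le\ \frac{v_i}{k}\ <\ \frac{u_i}{k}\ =\ SI_i(\G).
\]

\medskip
{\em Blocker's share.} A {\sc yes}-blocker lies in every member of every $\W_{k+\ell}$. By Lemma~\ref{lem:phi}(a) its share is $1/k$, which proves \pos{bsp-1}. Next let $b$ be a {\sc no}-blocker, so that $k=1$, and let $T\notin\W$. Then $b\notin T$, and with probability $1/|N\setminus T|$ it comes first among the players outside $T$. In that event $S_b\subseteq T$ is losing, whereas $\{b\}\in\W_s$ for all $s\ge1$. So $b$ advances, and
\begin{equation}\label{eq:noblocker}
\phi_b(\W_s)\ge\frac1{|N\setminus T|}\qquad\text{for all }s\ge1.
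\end{equation}
This proves \pos{bsp-2}.

\medskip
{\em Added blocker.} Call the new player $0$. We have $k(\G^Y)=k+1$, and the winning sets of $\G^Y$ of size at most $k+1+\ell$ are the sets $M\cup\{0\}$ with $M\in\W_{k+\ell}$. By Lemma~\ref{lem:phi}(d), $SI_i(\G^Y)=\frac{k}{k+1}SI_i(\G)$ for every $i\in N$.
\end{proof}

For a coin with tail probability $\lambda\le\frac12$, the bracket in case (ii) becomes $(1-\lambda)\phi_i(\{T\})+\lambda v_i$. Since $\lambda/(k-1)\le1/k$, the same argument applies.

\subsection*{Proofs for Section~\ref{sec:bic}}

\begin{restated}{thm:uniform}
If one of two chambers is uniform, then taking their meet multiplies the SI shares in $\G_t$ by $k(\G_t)/(k(\G_1)+k(\G_2))$.
\end{restated}
\begin{proof}
Write $k_t=k(\G_t)$. The minimal winning sets of the meet are the unions $M_1\cup M_2$ of minimal winning sets of the chambers, so its smallest winning sets have size $k_1+k_2$. Since one chamber is uniform, one of the numbers $|M_t|-k_t$ is always zero. Therefore $|M_1\cup M_2|\le k_1+k_2+\ell$ if and only if $|M_t|\le k_t+\ell$ for both $t$. By Lemma~\ref{lem:phi}(c) and (d), each term of the sum in (\ref{eq:SI}) is the same in the meet as in the player's own chamber. Only the leading factor changes.
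\end{proof}

To see that some hypothesis is needed, take two copies of $\{2;2,1,1\}$, with players $x,y,z$ and $x',y',z'$. In the meet, $k=2$, $\phi_y(\W_2)=0$, and $\phi_y(\W_s)=\frac16$ for $s\ge4$. For $\W_3$, player $y$ advances when it comes after $z$ and before $x$, unless it also comes after $y',z'$ and before $x'$. So $\phi_y(\W_3)=\frac16-\frac1{60}$ and $SI_y=\frac{19}{480}$. By symmetry, \pos{bic} would require $\frac1{24}=\frac{20}{480}$.

\begin{restated}{thm:bic}
$MI^\varepsilon$ is an index that satisfies \pos{bic}, \pos{dom}, \pos{mpb}, \pos{bsp-1} and \pos{bsp-2}. If $\varepsilon\le2^{-n_0}$, it satisfies \pos{mon}, \pos{don} and \pos{qua} when $n\le n_0$.
\end{restated}
\begin{proof}
Let $U_i=(1-\varepsilon)f_i+\varepsilon\phi_i(\W)$, so that $MI^\varepsilon_i=U_i/k$. Both $f$ and $\phi(\W)$ are iso-invariant, sum to $k$, vanish on dummies and are unaffected by them. Moreover $\phi_i(\W)>0$ for non-dummies. So $U$ is a measure and $MI^\varepsilon$ is an index.

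The smallest winning sets of a meet are the unions of smallest winning sets of its chambers. So $f_i$ is unchanged by taking a meet, and by Lemma~\ref{lem:phi}(d) so is $\phi_i(\W)$. This gives \pos{bic}. A {\sc yes}-blocker has $U_b=1$, which gives \pos{bsp-1}. If $b$ is a {\sc no}-blocker, then $k=1$ and $1/f_b$ is the number of {\sc no}-blockers. They all lie outside any losing set $T$, so $f_b\ge1/|N\setminus T|$. Together with (\ref{eq:noblocker}), this gives \pos{bsp-2}.

In a step, the family of smallest winning sets is unchanged, or gains $T$, or is replaced by $\{T\}$. In each case $f_i$ weakly rises for $i\in T$ and weakly falls for $i\notin T$. By Lemma~\ref{lem:steps}(d), $U$ therefore respects steps, and so it satisfies \pos{dom} and \pos{mpb}. Dominance passes directly to $U/k$. So does \pos{mpb}, because forming a bloc cannot increase $k$.

Finally, suppose that $\varepsilon\le2^{-n}$. We show that $U/k$ respects steps. This follows from the same property of $U$ unless $|T|=k-1$ and $i\notin T$. In that case $T\cup\{i\}$ is a smallest winning set of $\G$, so $f_i\ge1/(2^n-1)$ and $(1-\varepsilon)f_i\ge\varepsilon$. In $\hat\G$, player $i$ lies in no smallest winning set. Hence
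\[
U_i\ \ge\ \varepsilon+\varepsilon\phi_i(\W)\ \ge\ 2\varepsilon\phi_i(\W)\ >\ 2\varepsilon\phi_i(\hat\W)\ =\ 2\hat U_i.
\]
Since $2(k-1)\ge k$, we get $\hat U_i/(k-1)<U_i/k$. Lemma~\ref{lem:steps} completes the proof.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:five}}

\begin{restated}{thm:BI}
No index satisfies \pos{sbk}. The index BI satisfies the other four blocker postulates, \pos{dom}, \pos{don}, \pos{mpb}, \pos{qua}, and the strict form of \pos{mon}.
\end{restated}
\begin{proof}
The example that Abizadeh and Vetta use against $SS$ applies to every index. In $\{3;2,1,1\}$ player $1$ is a {\sc yes}-blocker, and the bloc $\{1,2\}$ is a dictator. So \pos{sbk} would give $\psi_1+\psi_2\ge1$, leaving nothing for the non-dummy player $3$.

Duality preserves dummies, commutes with forming blocs, and exchanges {\sc yes}-blockers with {\sc no}-blockers. In particular, BI is an index. The sets in $\hat\W^*\setminus\W^*$ are the complements of those in $\W\setminus\hat\W$, and likewise with the games exchanged. So duality preserves the hypothesis of \pos{mon}, and both $BI^+$ and $BI^-$ satisfy \pos{mon}. By Lemma~\ref{lem:steps}(b), the inequality for $BI^+$ is strict if $\W\setminus\hat\W\ne\emptyset$, and that for $BI^-$ is strict if $\hat\W\setminus\W\ne\emptyset$. Thus BI satisfies the strict form of \pos{mon}. It therefore respects steps, and Lemma~\ref{lem:steps} gives \pos{dom}, \pos{don}, \pos{mpb} and \pos{qua}.

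For an index $\psi_d=1$, so \pos{smp} is the blocker's share postulate. Duality exchanges its two halves, and SI satisfies both. Hence BI satisfies \pos{smp} and \pos{wmp}. Since $(\G^N)^*=(\G^*)^Y$, applying \pos{add-0} for SI to $\G$ and to $\G^*$ gives \pos{add}.

By duality again, it suffices to prove both halves of \pos{wbk} for SI. Let $|I|=r$. If $I$ consists of {\sc yes}-blockers, then $r\le k$, and the bloc is a {\sc yes}-blocker in a game whose smallest winning sets have size $k-r+1$. Its share is $1/(k-r+1)$. This is at most $r/k$, because $r(k-r+1)-k=(r-1)(k-r)\ge0$.

If $I$ consists of {\sc no}-blockers, then $k=1$ in both games. Fix $s\ge1$, and generate the ordering from independent arrival times uniform on $[0,1]$. Let $g(p)$ be the probability that the players of $N\setminus I$ who arrive before time $p$ contain no member of $\W_s$. The function $g$ is nonincreasing, and is the same in both games. Only the first member of $I$ to arrive can advance. So, for independent uniform $\tau_1,\dots,\tau_r$,
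\[
\sum_{i\in I}\phi_i(\W_s)\ =\ \mathbb{E}\,g(\min\{\tau_1,\dots,\tau_r\})\ \ge\ \mathbb{E}\,g(\tau_1)\ =\ \phi_I(\hat\W_s).
\]
Averaging over $s=1+\ell$ completes the proof.
\end{proof}

\begin{restated}{thm:CM}
The measure CM satisfies all five blocker postulates, together with \pos{mon}, \pos{dom}, \pos{don}, \pos{mpb}, \pos{qua} and \pos{bic}.
\end{restated}
\begin{proof}
Dummies do not affect $A$, so CM is a measure. Within each game it is proportional to $PB$. Hence it inherits \pos{dom}. It also inherits \pos{bic} and \pos{add}, because a second chamber multiplies every $PB_i$ by that chamber's value of $A$, and an added blocker of either kind halves every $PB_i$.

Let $p_1$ and $p_0$ be the fractions of winning sets among the sets that contain $i$ and omit $i$, respectively. Then $PB_i=p_1-p_0$ and $2A=p_1+p_0$, so
\[
CM_i=\max\left\{\frac{p_1-p_0}{p_1+p_0},\ \frac{(1-p_0)-(1-p_1)}{(1-p_0)+(1-p_1)}\right\}\ \le\ 1.
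\]
Both fractions are nondecreasing in $p_1$ and nonincreasing in $p_0$. This gives \pos{mon}, and Lemma~\ref{lem:steps}(a) gives \pos{don}, \pos{mpb} and \pos{qua}. A {\sc yes}-blocker has $p_0=0$ and a {\sc no}-blocker has $p_1=1$. So every blocker, including a dictator, has the largest possible power $1$. The subadditivity and minimum-power blocker postulates follow at once.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Abizadeh, A. and A. Vetta (2021). A recursive measure of voting power that satisfies reasonable postulates. arXiv:2105.03006.
\item Abizadeh, A. and A. Vetta (2022). The blocker postulates for measures of voting power. arXiv:2205.08368.
\item Chockler, H. and J. Halpern (2004). Responsibility and blame: a structural-model approach. {\em Journal of Artificial Intelligence Research} 22.
\item Coleman, J. (1971). Control of collectivities and the power of a collectivity to act. In B. Lieberman (ed.), {\em Social Choice}. Gordon and Breach.
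\item Dall'Aglio, M., V. Fragnelli and S. Moretti (2016). Orders of criticality in voting games. {\em Operations Research and Decisions} 26.
\item Dubey, P., A. Neyman and R. Weber (1981). Value theory without efficiency. {\em Mathematics of Operations Research} 6.
\item Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed. Wiley.
\item Felsenthal, D. (2016). A well-behaved index of a priori P-power for simple $n$-person games. {\em Homo Oeconomicus} 33.
\item Felsenthal, D. and M. Machover (1995). Postulates and paradoxes of relative voting power: a critical re-appraisal. {\em Theory and Decision} 38.
\item Felsenthal, D. and M. Machover (1998). {\em The Measurement of Voting Power}. Edward Elgar.
\item Felsenthal, D., M. Machover and W. Zwicker (1998). The bicameral postulates and indices of a priori voting power. {\em Theory and Decision} 44.
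\item Freixas, J. and D. Samaniego (2023). On the Felsenthal power index. {\em Group Decision and Negotiation} 32.
\item Livshits, E. and B. Kimelfeld (2022). The Shapley value of inconsistency measures for functional dependencies. {\em Logical Methods in Computer Science} 18.
\item Young, H. P. (1985). Monotonic solutions of cooperative games. {\em International Journal of Game Theory} 14.
\end{list}

\end{document}
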